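\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem*{Conv}{Conventions}

\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem*{MThm1}{Main Theorem 1}
\newtheorem*{MThm2}{Main Theorem 2}

\def\mcA{\mathcal{A}}
\def\mcO{\mathcal{O}}
\def\mcT{\mathcal{T}}
\def\mcX{\mathcal{X}}

\DeclareMathOperator{\noeth}{noeth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ASpec}{ASpec}
\DeclareMathOperator{\ASupp}{ASupp}
\DeclareMathOperator{\Zg}{Zg}

\title[A short proof of Kanda's classification]{A short proof of Kanda's classification of Serre subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

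\begin{abstract}
	We give a short proof of Kanda's theorem that the Serre subcategories of a noetherian abelian category correspond to the open subsets of its atom spectrum. It rests on two elementary lemmas. For a locally noetherian Grothendieck category, the same two lemmas classify the localizing subcategories and identify the atom spectrum with the Ziegler spectrum, without appeal to the theorem of Herzog and Krause.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a commutative noetherian ring $R$, Gabriel \cite{Gabriel} showed that the specialization-closed subsets of $\Spec R$ parametrize both the Serre subcategories of finitely generated modules and the localizing subcategories of all modules. Herzog \cite{Herzog} and Krause \cite{Krause} obtained a version for locally coherent Grothendieck categories, in which $\Spec R$ is replaced by the Ziegler spectrum. Kanda \cite{Kanda} then attached to every abelian category $\mcA$ its atom spectrum $\ASpec\mcA$, and to every object $M$ its atom support $\ASupp M$ (Definition \ref{Def:spectrum}). Our purpose is to simplify the proofs of his two main theorems, which read as follows.

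\begin{MThm1}[Kanda; Theorem \ref{Thm:main}]
	For a noetherian abelian category $\mcA$, the assignments
	\[
		\mcX\mapsto\bigcup_{M\in\mcX}\ASupp M,\qquad \Phi\mapsto\{M\in\mcA\mid\ASupp M\subset\Phi\}
	\]
	are mutually inverse bijections between the Serre subcategories of $\mcA$ and the open subsets of $\ASpec\mcA$.
\end{MThm1}

\begin{MThm2}[Kanda; Theorems \ref{Thm:loc} and \ref{Thm:Zg}]
	For a locally noetherian Grothendieck category $\mcA$, the following hold.
	\begin{enumerate}
		\item Taking injective hulls is a homeomorphism from $\ASpec\mcA$ onto the Ziegler spectrum of $\mcA$.
		\item The open subsets of $\ASpec\mcA$ are in bijection with the localizing subcategories of $\mcA$, and also with the Serre subcategories of the category $\noeth\mcA$ of noetherian objects.
	\end{enumerate}
\end{MThm2}

We derive both theorems from two lemmas, each proved in a few lines. The first says that, for any object $W$, the objects none of whose subobjects has a nonzero morphism to $W$ form a Serre subcategory $\mcT(W)$ (Lemma \ref{Lem:T}). The second says that a noetherian object outside a Serre subcategory $\mcX$ has a monoform quotient with no nonzero subobject in $\mcX$ (Lemma \ref{Lem:critical}). They shorten the argument of \cite{Kanda} in four places.
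\begin{itemize}
	\item The behavior of supports under extensions \cite[Proposition 3.3]{Kanda} is obtained there from a snake lemma diagram. Here the subcategory attached to $\Phi$ is simply an intersection of subcategories $\mcT(H)$.
	\item The key step \cite[Lemma 4.2]{Kanda} uses one direction of a characterization of monoform objects by generated Serre subcategories \cite[Theorem 2.5]{Kanda}, followed by a second extension argument. Here a single fact, that the quotient has no nonzero subobject in $\mcX$, shows both that it is monoform and that its atom lies outside the support of $\mcX$.
	\item Main Theorem 2 (1) relies there on a filtration theorem \cite[Theorem 2.9]{Kanda}, which needs a second noetherian induction and a calculus of closure operations \cite[Proposition 2.4]{Kanda}. Here we apply the second lemma to a subcategory given by the first.
	\item Main Theorem 2 (2) relies there on the bijection of Herzog and Krause between localizing and Serre subcategories, quoted as \cite[Proposition 5.4]{Kanda}. Here that bijection is a by-product.
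\end{itemize}
Recent accounts such as \cite{Posur} and \cite{Saito} refer to \cite{Kanda} for the classification. There is also a route through indecomposable injective objects, presented in \cite[Section 1]{HPV}. It depends on Gabriel's structure theorem for injective objects, and to reach Main Theorem 1 along it one needs in addition Main Theorem 2 (1) and an embedding into a Grothendieck category. We use neither the structure theorem nor an embedding, and no quotient categories. Beyond elementary facts, the only result we quote is the existence of injective hulls, and only for Main Theorem 2.

Both lemmas have classical antecedents. For modules, $\mcT(W)$ comes from the theory of rational extensions of Findlay and Lambek \cite{FindlayLambek}; see Storrer \cite{StorrerRat}. For a monoform object in a Grothendieck category, it is the prime localizing subcategory studied in \cite{KandaSpcl}. The objects produced by Lemma \ref{Lem:critical} are, for modules, Goldman's supporting (or cocritical) modules \cite{Goldman}; see also \cite{LambekMichler} and \cite[Section 6]{Reyes}. The maximal subobject chosen in its proof is the one chosen in \cite[Lemma 4.2]{Kanda}, which is the closest earlier argument. Atoms of modules, and their bijection with indecomposable injective modules, go back to Storrer \cite{Storrer}. Our contribution is the reduction of both theorems to these two lemmas.

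\begin{Conv}
	The letter $\mcA$ always denotes an abelian category. Subcategories are full, closed under isomorphisms, and contain $0$. A subcategory is {\em Serre} if it is closed under subobjects, quotients, and extensions, and {\em localizing} if it is moreover closed under direct sums. A {\em subquotient} is a quotient of a subobject, or equivalently a subobject of a quotient; this relation is transitive. Subquotients and common subobjects are understood up to isomorphism. An object is {\em noetherian} if its subobjects satisfy the ascending chain condition, and $\mcA$ is {\em noetherian} if it is skeletally small and all its objects are noetherian.
\end{Conv}

\section{Monoform objects and two lemmas on Serre subcategories}
\label{sec:monoform}

We begin with the definitions and with the facts that make atoms well defined \cite[Propositions 2.2, 2.6, and 2.8]{Kanda}, whose proofs we include. A nonzero object is {\em uniform} if any two of its nonzero subobjects have nonzero intersection.

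\begin{Def}
	An object $H\neq 0$ is {\em monoform} if $H$ and $H/N$ have no common nonzero subobject whenever $0\neq N\subset H$. Two monoform objects are {\em atom-equivalent} if they have a common nonzero subobject.
\end{Def}

\begin{Prop}\label{Prop:basic}
	A monoform object $H$ is uniform, and its nonzero subobjects are monoform. Atom equivalence is an equivalence relation.
\end{Prop}

\begin{proof}
	Let $L,N\subset H$ be nonzero. Then $L\cap N\neq 0$, since otherwise $L$ would embed in $H/N$. If $N\subset L$, a common subobject of $L$ and $L/N$ is common to $H$ and $H/N$, hence zero; so $L$ is monoform. Finally, if $L$ embeds in $H'$ and $N$ embeds in $H''$, then $L\cap N$ embeds in both. This gives transitivity, and reflexivity and symmetry are clear.
\end{proof}

For an object $W$, put
\[
	\mcT(W)=\{M\in\mcA\mid\Hom_{\mcA}(L,W)=0\text{ for all }L\subset M\}.
\]
Taking images shows that $M\in\mcT(W)$ if and only if no nonzero subobject of $W$ is a subquotient of $M$.

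\begin{Lem}\label{Lem:T}
	For every object $W$, the subcategory $\mcT(W)$ is Serre.
\end{Lem}

\begin{proof}
	By the second description, it is closed under subquotients. Suppose that $N$ and $M/N$ lie in $\mcT(W)$, and let $f\colon L\to W$ with $L\subset M$. Then $f$ vanishes on the subobject $L\cap N$ of $N$. So it factors through the subobject $L/(L\cap N)$ of $M/N$, and hence $f=0$.
\end{proof}

\begin{Lem}\label{Lem:critical}
	Let $\mcX$ be a Serre subcategory. Every noetherian object $M\notin\mcX$ has a quotient $H\notin\mcX$ such that
	\begin{enumerate}
		\item $H/N\in\mcX$ whenever $0\neq N\subset H$;
		\item no nonzero subobject of $H$ lies in $\mcX$;
		\item $H$ is monoform.
	\end{enumerate}
\end{Lem}

\begin{proof}
	Choose $K\subset M$ maximal with $H=M/K\notin\mcX$. Then $H\neq 0$, and (1) holds. Let $0\neq N\subset H$. Since $H/N\in\mcX$ and $H\notin\mcX$, we have $N\notin\mcX$, which is (2). A common subobject of $H$ and $H/N$ lies in $\mcX$ by (1), so it is zero by (2). This is (3).
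\end{proof}

\section{Atom spectrum and atom support}
\label{sec:spectrum}

This section recalls Kanda's definitions and expresses the atom support in terms of $\mcT(H)$.

\begin{Def}\label{Def:spectrum}
	\begin{enumerate}
		\item The atom equivalence class $\overline{H}$ of a monoform object $H$ is called an {\em atom}. The atoms form the {\em atom spectrum} $\ASpec\mcA$.
		\item The {\em atom support} $\ASupp M$ of an object $M$ consists of the atoms of the monoform subquotients of $M$.
		\item A subclass $\Phi\subset\ASpec\mcA$ is {\em open} if each atom in $\Phi$ has a representative $H$ with $\ASupp H\subset\Phi$.
	\end{enumerate}
\end{Def}

\begin{Prop}\label{Prop:support}
	\begin{enumerate}
		\item The open subclasses are exactly the unions of atom supports, and they form a topology.
		\item Let $H$ be monoform. Then $\overline{H}\notin\ASupp M$ if and only if $M\in\mcT(H)$.
	\end{enumerate}
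\end{Prop}

\begin{proof}
	(1) If $H$ is a monoform subquotient of $M$, then $\overline{H}\in\ASupp H\subset\ASupp M$. This gives the first claim. The intersection of two open subclasses is open, because two representatives of an atom may be replaced by a common nonzero subobject. The other axioms are clear.

	(2) By Proposition \ref{Prop:basic}, every nonzero subobject of $H$ represents $\overline{H}$. By definition, every representative contains a copy of such a subobject. Hence $\overline{H}\in\ASupp M$ if and only if some nonzero subobject of $H$ is a subquotient of $M$.
\end{proof}

\section{Proof of Main Theorem 1}
\label{sec:main}

We write the two assignments of Main Theorem 1 as
\[
	\ASupp\mcX=\bigcup_{M\in\mcX}\ASupp M,\qquad\ASupp^{-1}\Phi=\{M\in\mcA\mid\ASupp M\subset\Phi\}.
\]
Proposition \ref{Prop:support} (2) gives
\begin{equation}\label{eq:intersection}
	\ASupp^{-1}\Phi=\bigcap_{\overline{H}\notin\Phi}\mcT(H).
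\end{equation}
The following form of the theorem holds in any abelian category, so that we can use it again in the next section.

\begin{Thm}\label{Thm:main}
	Let $\Phi\subset\ASpec\mcA$ be open, and let $\mcX\subset\mcA$ be a Serre subcategory.
	\begin{enumerate}
		\item $\ASupp^{-1}\Phi$ is a Serre subcategory, and $\ASupp(\ASupp^{-1}\Phi)=\Phi$.
		\item $\ASupp\mcX$ is open, and $\ASupp^{-1}(\ASupp\mcX)$ has the same noetherian objects as $\mcX$.
	\end{enumerate}
	In particular, if every object of $\mcA$ is noetherian, then $\ASupp$ and $\ASupp^{-1}$ are mutually inverse bijections between Serre subcategories and open subclasses.
\end{Thm}

\begin{proof}
	(1) The first claim follows from \eqref{eq:intersection} and Lemma \ref{Lem:T}. The second says that $\Phi$ is the union of the atom supports it contains, which holds by Proposition \ref{Prop:support} (1).

	(2) Openness follows from Proposition \ref{Prop:support} (1), and $\mcX\subset\ASupp^{-1}(\ASupp\mcX)$ by definition. Let $M\notin\mcX$ be noetherian, and let $H$ be the monoform quotient given by Lemma \ref{Lem:critical}. No nonzero subobject of $H$ lies in $\mcX$, and $\mcX$ is closed under subquotients, so $\mcX\subset\mcT(H)$. By Proposition \ref{Prop:support} (2), the atom $\overline{H}\in\ASupp M$ is not in $\ASupp\mcX$.
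\end{proof}

If $\mcA$ is skeletally small, then $\ASpec\mcA$ is a set. Thus Main Theorem 1 is proved.

\section{The case of locally noetherian Grothendieck categories}
\label{sec:locnoeth}

From now on, $\mcA$ is a {\em locally noetherian Grothendieck category}: it has direct sums, exact filtered colimits, and a set of noetherian generators. We use the following standard facts (see \cite[Chapitre II]{Gabriel}).
\begin{itemize}
	\item[(a)] The noetherian objects form a skeletally small Serre subcategory $\noeth\mcA$. Every object is the sum of its noetherian subobjects, since it is the sum of the images of the morphisms from the generators.
	\item[(b)] Every object $W$ has an {\em injective hull} $E(W)$, unique up to isomorphism. This is an injective object containing $W$ in which every nonzero subobject has nonzero intersection with $W$.
\end{itemize}

Since $\noeth\mcA$ is closed under subquotients, monoformness, atom equivalence, and atom supports of noetherian objects are the same in $\noeth\mcA$ as in $\mcA$. By (a), any representative of an atom may be replaced by a nonzero noetherian subobject, and this does not enlarge its atom support. Hence the atom supports of noetherian objects form a basis of $\ASpec\mcA$, and
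\begin{equation}\label{eq:noeth}
	\ASpec(\noeth\mcA)=\ASpec\mcA
\end{equation}
as topological spaces.

We also have the classical description
\begin{equation}\label{eq:hull}
	\mcT(W)=\{M\in\mcA\mid\Hom_{\mcA}(M,E(W))=0\}.
\end{equation}
Indeed, a nonzero morphism from a subobject of $M$ to $W$ extends to $M\to E(W)$. Conversely, the image of a nonzero $f\colon M\to E(W)$ has nonzero intersection with $W$, so $f$ restricts to a nonzero morphism $f^{-1}(W)\to W$.

\begin{Thm}\label{Thm:loc}
	The maps $\ASupp$ and $\ASupp^{-1}$ are mutually inverse bijections between the localizing subcategories of $\mcA$ and the open subsets of $\ASpec\mcA$. The map $\mcX\mapsto\mcX\cap\noeth\mcA$ is a bijection from the localizing subcategories of $\mcA$ to the Serre subcategories of $\noeth\mcA$.
\end{Thm}

\begin{proof}
	By \eqref{eq:hull}, each Serre subcategory $\mcT(H)$ is closed under direct sums, so $\ASupp^{-1}\Phi$ is localizing by \eqref{eq:intersection}. By (a), an object lies in a localizing subcategory if and only if all its noetherian subobjects do. Hence two localizing subcategories with the same noetherian objects are equal, and Theorem \ref{Thm:main} gives the first assertion.

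	By \eqref{eq:noeth} and Theorem \ref{Thm:main} for $\noeth\mcA$, the map $\Phi\mapsto(\ASupp^{-1}\Phi)\cap\noeth\mcA$ is a bijection from the open subsets to the Serre subcategories of $\noeth\mcA$. The second assertion follows.
\end{proof}

\begin{Def}
	The {\em Ziegler spectrum} $\Zg\mcA$ has as points the isomorphism classes of indecomposable injective objects. Its open subsets are the unions of the sets
	\[
		\mcO(M)=\{I\in\Zg\mcA\mid\Hom_{\mcA}(M,I)\neq 0\},\qquad M\in\noeth\mcA.
	\]
\end{Def}

An indecomposable injective object $I$ is the injective hull of each nonzero subobject $L$, because $E(L)$ is a direct summand of $I$.

\begin{Thm}\label{Thm:Zg}
	The assignment $\overline{H}\mapsto E(H)$ is a homeomorphism $\ASpec\mcA\to\Zg\mcA$. It carries $\ASupp M$ onto $\mcO(M)$ for every noetherian object $M$.
\end{Thm}

\begin{proof}
	A monoform object $H$ is uniform, so $E(H)$ is uniform and thus indecomposable. If monoform objects $H$ and $H'$ have a common nonzero subobject $L$, then $E(H)\cong E(L)\cong E(H')$. Conversely, if $E(H)\cong E(H')$, then $H$ and $H'$ have nonzero intersection in this uniform object. So the map is well defined and injective, as in \cite[Lemma 5.8]{Kanda}.

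	Let $I\in\Zg\mcA$. By \eqref{eq:hull}, $\mcT(I)$ consists of the objects with no nonzero morphism to $I$. Apply Lemma \ref{Lem:critical} to $\mcX=\mcT(I)$ and a nonzero noetherian subobject of $I$. The resulting monoform object $H\notin\mcT(I)$ has a nonzero morphism $f\colon H\to I$. Then $H/\Ker f\notin\mcT(I)$, so $\Ker f=0$ by Lemma \ref{Lem:critical} (1). Hence $I\cong E(H)$, and the map is surjective.

	Finally, Proposition \ref{Prop:support} (2) and \eqref{eq:hull} show that $\overline{H}\in\ASupp M$ if and only if $\Hom_{\mcA}(M,E(H))\neq 0$. Thus the bijection carries the basis $\{\ASupp M\}_{M\in\noeth\mcA}$ onto the basis $\{\mcO(M)\}_{M\in\noeth\mcA}$.
\end{proof}

This completes the proof of Main Theorem 2.

\end{document}
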